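# A single Kuranishi chart for holomorphic curves in exploded manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parker proved that, under a properness hypothesis, the moduli stack of holomorphic curves in a family of exploded manifolds has a Kuranishi structure, unique up to homotopy. We replace his atlas by one global chart, of the same regularity and unique up to equivalence. We assume neither properness nor a taming form: a global chart exists exactly when the isotropy groups, deformation spaces and obstruction spaces are bounded in size. For polarized targets, we also show that one finite-rank subbundle of the sheaf of $(0,1)$-forms suffices over any compact set.

## 1. Introduction

### Setting

We use the language of [E] and [P]. "Smooth" means $C^{\infty,\underline 1}$, and exploded manifolds are second countable. Fix a family of targets $\hat{\mathbf B}\to\mathbf B_0$ as in [P], with complete, basic, almost complex fibres of positive dimension.

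Let $\mathcal B$ be the stack of stable, not necessarily holomorphic curves in this family, with ends labelled or unlabelled. We omit curves with domain $\mathbf T$, which form separate components that are already exploded orbifolds [P, §7.1]. The operator $\bar\partial$ is a section of the sheaf $\mathcal Y$ over $\mathcal B$ of $(0,1)$-forms vanishing on edges.

For a stack $\mathcal X$, let $|\mathcal X|$ be its space of points modulo topological indistinguishability. For an exploded manifold this is the smooth part. Let $M\subset|\mathcal B|$ be the closed subspace of holomorphic curves. A holomorphic curve $f$ has:

- an underlying stable map $|f|$ from a nodal curve $\Sigma_f$;
- a tangent space $T_f=T_f\mathcal B$, with a complex subspace $T_f^v$ of vectors vertical over $\mathbf B_0$;
- a linearized operator $D\bar\partial:T_f\to\mathcal Y(f)$, with restriction $D_f$ to $T^v_f$;
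- the linear homotopy $D_{f,t}$, $t\in[0,1]$, from $D_f$ to its complex-linear part.

In §3 we make each open $Z\subset M$ the coarse space of an orbispace $\mathfrak Z$, with finite isotropy groups $\Gamma_f\subset\operatorname{Aut}|f|$.

**Definition.** A *global Kuranishi chart* for $Z$ consists of a compact Lie group $G$, an exploded $G$-manifold $P$ carrying an invariant family of stable curves, a finite-dimensional representation $\mathsf E$, and a smooth equivariant map $s:P\to\mathsf E$, such that:

1. The dimension of $P$ and the orders of the stabilizers in $|P|$ are bounded.
2. The family identifies $[s^{-1}(0)/G]$ with the stack of holomorphic curves in $Z$, and $[\,|s^{-1}(0)|/G]$ with $\mathfrak Z$.
3. The map $P\to\mathbf B_0$ is a submersion. At a zero over $f$, the map $ds:T(P/\mathbf B_0)/\mathfrak g\to\mathsf E$ has the same kernel and cokernel as $D_f$.

As in [AMS1], *equivalence* is generated by isomorphisms of the triple (manifold, bundle, section), shrinking around $s^{-1}(0)$, stabilizing by a representation, and replacing $P$ by an equivariant principal bundle over it. The moves must respect the identifications in condition 2.

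### Previous results

Parker [P, Theorem 7.3, Corollary 7.5] assumes that $M\to\mathbf B_0$ is proper on each component of $\mathcal B$. He constructs an embedded Kuranishi structure: an atlas of charts $\bar\partial^{-1}V_i$, with finite-rank $V_i\subset\mathcal Y$ nested on overlaps. He proves that it is unique up to homotopy and stably complex.

For closed symplectic manifolds, global charts were constructed by Abouzaid–McLean–Smith [AMS1] in genus zero, building on Siebert [Si]. Hirschi–Swaminathan [HS] and Abouzaid–McLean–Smith [AMS2] treated all genera. These constructions use an integral taming form. Their thickenings are made smooth by smoothing theory, after which the section is only continuous.

Pardon [Pa1] proved that orbispaces have enough vector bundles. He noted the consequence that quasi-smooth derived smooth orbifolds with bounded isotropy, tangent and obstruction spaces have global charts; compare Joyce [J]. That statement is the model for our criterion. It does not cover exploded charts, whose smooth parts can have toric singularities.

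Derived representability is proved for smooth domains in [St] and announced in a logarithmic setting in [Pa2]. Farajzadeh-Tehrani [T] compactified the spaces of pseudoholomorphic curves relative to normal crossing divisors. I know of no earlier global chart for general exploded targets, or for such relative pseudoholomorphic curves in all genera.

### New results

Fix a submersion $\Phi:\mathcal B\to\mathbf X$ over $\mathbf B_0$, with $\mathbf X$ an exploded manifold or orbifold. Examples are evaluation maps and the projection to $\mathbf B_0$.

**Theorem A.** *Let $Z\subset M$ be open.*

1. *$Z$ has a global Kuranishi chart if and only if $\#\Gamma_f$, $\dim\ker D_f$ and $\dim\operatorname{coker}D_f$ are bounded on $Z$. If they are bounded by positive integers $m,k,c$, and $d=k+\dim\mathbf B_0$, one can take*
$$G=U(N),\qquad \mathsf E=\mathbb C^N,\qquad N=(d+1)\,c\,n(d,m),$$
*where $n(d,m)$ is the constant in (I6) below.*
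2. *The charts we construct are independent of all choices up to equivalence.*
3. *If $Z$ is relatively compact, the bounds hold. The chart can then be chosen so that $\Phi:P\to\mathbf X$ is a submersion and $T(P/\mathbf B_0)/\mathfrak g$ has an invariant complex structure. Along $s^{-1}(0)$, its homotopy class is determined by $D_{f,t}$.*
4. *With no hypothesis at all, $M$ is an increasing union of a sequence of open sets with global charts, each restricting to a chart equivalent to the previous one.*

In particular, under Parker's hypothesis with $\mathbf B_0$ compact, all holomorphic curves in a component of $\mathcal B$ are described by one equivariant map $P\to\mathbb C^N$.

The thickening $[P/G]$ in Theorem A need not be a substack of $\mathcal B$. We obtain this extra property, which Parker's charts have, for polarized targets. Call $\hat{\mathbf B}$ *polarized* if it carries a complex line bundle $L$ such that, for every holomorphic $f$, the degree of $f^*L$ is positive on each component of $\Sigma_f$ where $|f|$ is nonconstant. Examples are closed symplectic manifolds with tame $J$, and explosions of projective manifolds along simple normal crossing divisors.

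**Theorem B.** *Suppose $\hat{\mathbf B}$ is polarized, and let $K\subset M$ be a compact set in one component of $\mathcal B$. There are an open substack $\mathcal U\supset K$ of $\mathcal B$ and one finite-rank complex subbundle $V\subset\mathcal Y|_{\mathcal U}$ with the following property. The set $M\cap|\mathcal U|$ has a chart as in Theorem A(3) for which $[P/G]$ is an open substack of $\bar\partial^{-1}V$, with section $\bar\partial$.*

*If Parker's hypothesis holds and $\mathbf B_0$ is compact, then $M$ has a $\Phi$-submersive embedded Kuranishi structure in the sense of [P] with $V_i=V_j$ on every overlap.*

To my knowledge, Theorem B is new even for closed symplectic manifolds. I do not prove it without a polarization.

**Corollary C.** *Let the target be a closed almost complex manifold, not necessarily symplectic, and label the ends. For the charts of Theorem A, $|P|$ has an ordinary $C^\infty$ structure in which the $G$-action, the map $s$ and the evaluation maps are $C^\infty$.*

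All gluing analysis is imported from [P] and [R]. The main new steps are Proposition 5.1, which extends Parker's local theorem to non-injective obstruction maps, and the treatment of isotropy representations in §7.

## 2. Results used

None of the following uses Parker's properness hypothesis. Numbers refer to the latest version of [P].

**(I1) Core charts** [P, Definition 5.1, Remarks 5.2–5.3, Proposition 5.12]. A holomorphic curve $f$ is the fibre at $x_0$ of a family $\hat f:C\to\hat{\mathbf B}$ over an exploded manifold $F$, with disjoint sections $\sigma_i$ avoiding the edges. A finite group $\Gamma_f$ acts on the family, fixes $|x_0|$, and permutes the $\sigma_i$ faithfully. (We have replaced Parker's group by the stabilizer of $|x_0|$.)

Consider the sheaf of pairs $(x,\nu)$, where $x\in F$ and $\nu$ is a section of $\hat f^*T_{vert}\hat{\mathbf B}$ over $C_x$ vanishing at the $\sigma_i$. For some invariant open neighbourhood $U$ of $(x_0,0)$, exponentiation identifies $U/\Gamma_f$ with an open substack of $\mathcal B$. We call $U$ a *core chart at $f$*. The stack $\mathcal B$ is open in the stack of all curves [P, §2.7].

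**(I2) Topology** [P, §2.6, Lemma 5.17, Lemma 5.18 and its proof]. The space $|\mathcal B|$ is Hausdorff, and $C^{\infty,\underline1}$ convergence implies convergence in it. There are countably many curves $f_n$ such that every point of $|\mathcal B|$ is represented by a complex structure and a map on the domain of some $f_n$, with the same tropical part as $f_n$.

**(I3) Parker's local theorem** [P, Theorem 6.8]. A subsheaf $V\subset\mathcal Y$ is *simply generated* if it has a basis $(\Theta,h)^*v_i$ at each curve $h$, arising as follows. The map $\Theta$ is a fibrewise holomorphic map from the universal curve to $\hat{\mathbf A}/G_0$. Here $\hat{\mathbf A}$ is a family of almost complex exploded manifolds, and the finite group $G_0$ acts effectively in the sense of [P, §2.5]. The $v_i$ are sections of $(T^*_{vert}\hat{\mathbf A}\otimes T_{vert}\hat{\mathbf B})^{0,1}$ that vanish on integral vectors and span a $G_0$-invariant module.

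If such a $V$ is transverse to $D\bar\partial$ at a holomorphic $f$, then near $f$ we have $\bar\partial^{-1}V=R/G$. Here $R$ is an exploded manifold, $G$ is finite, and $T_fR=(D\bar\partial)^{-1}V(f)$. We also use three facts from the construction.

- The group is $G=G_0\times\operatorname{Aut}|f|$ (proofs of Proposition 5.12 and Lemma 6.4).
- After shrinking, the projection to a core family embeds $R$ as a transverse zero set of real functions (Claim 6.20). In particular, the topology of $R/G$ is induced from $\mathcal B$.
- Every $f$ admits such a $V$ that is complex and transverse to all $D_{f,t}$ (first part of Lemma 7.2). We then call $R$ a *Parker chart*.

**(I4) Regularity** [R, Theorems 1.2 and 1.3]. Let $D$ be a Cauchy–Riemann operator on a complex vector bundle over a family of curves, with zeroth-order term vanishing on edges. On each fibre it is Fredholm, with the Riemann–Roch index. If it is onto modulo a finite-rank subbundle $V'$ at one fibre, then nearby it is onto modulo $V'$ as a map of sheaves, and $D^{-1}V'$ is a finite-rank smooth bundle. The same holds, with the adjusted index, for sections vanishing at extra marked points.

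If a family of maps is holomorphic on one fibre, and the linearization there is bijective on sections vanishing at extra marked points, then nearby it can be corrected to a smooth fibrewise holomorphic family without changing that fibre.

For a holomorphic line bundle on $\Sigma_f$, the kernel is $H^0$, so the index formula shows that the operator is onto when $H^1=0$. In particular $\bar\partial$ is locally solvable, even at edges. Hence a complex-linear Cauchy–Riemann operator on a line bundle defines a holomorphic line bundle on $\Sigma_f$.

**(I5) The linearization in families** [P, Claim 8.5, proof of Lemma 8.7, §2.9]. Near a holomorphic curve in a Parker chart $R$, the vertical tangent sheaf of $\mathcal B$ splits as $\mathcal S\oplus\mathcal S'$. Here $\mathcal S$ consists of vector fields along the maps vanishing at the $\sigma_i$, and $\mathcal S'$ is a complex bundle of finite rank. The splitting is complex at holomorphic curves. The operators $D_{h,t}$ extend to a smooth family of module maps $D_t:\mathcal S\oplus\mathcal S'\to\mathcal Y$, whose restriction to $\mathcal S$ is as in (I4). Derivatives of smooth maps from $\mathcal B$ take smooth values on smooth tangent sections.

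**(I6) Pardon's theorem** [Pa1, Theorem 1.1]. Let $\mathfrak Z$ be a separated orbispace with isotropy of order at most $m$ and paracompact coarse space of covering dimension at most $d$. Then it has a complex vector bundle of rank $n(d,m)>0$ whose fibres are multiples of the regular representations of the isotropy groups.

We also use partitions of unity, flows, regular level sets and extension of functions from fibres, all in the exploded category ([E]; [P, Claim 5.8]). A self-map that fixes a point and has identity derivative there is a local isomorphism at that point [P, Remark 2.9].

## 3. Neighbourhoods of the moduli space

**Lemma 3.1.** *The space $M$ is locally compact, Hausdorff and second countable. Near $f$ its covering dimension is at most $\dim\ker D_f+\dim\mathbf B_0$. Each $z\in M$ has arbitrarily small open neighbourhoods $O\subset|\mathcal B|$ carrying a smooth function $b\ge0$ with $b(z)>0$ and $M\cap\operatorname{supp}_O b$ compact.*

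*Proof.* By (I3), the projection to a core family locally embeds $M$ as a locally closed subset of some $|F|/G$. So $M$ is locally compact and locally second countable. Pulling back an invariant function with small compact support gives $b$.

For fixed $n$, the pairs (complex structure, map) in (I2) form a separable metrizable space. Indeed, their topology is given by countably many supremum norms of continuous functions on compact metric spaces. Thus $|\mathcal B|$ is a continuous image of a second countable space, and all its subspaces are Lindelöf. Hence $M$ is second countable.

In a Parker chart, choose a maximal set of components of $\bar\partial$ with independent differentials at $f$. Near $f$ they cut out an exploded manifold of dimension $\dim\ker D\bar\partial\le\dim\ker D_f+\dim\mathbf B_0$ that contains the holomorphic curves. Decompose its smooth part by strata and stabilizers. Its image in $|R|/G$ is then a countable union of compact subsets of manifolds of at most this dimension. The countable sum theorem gives the bound. ∎

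**Lemma 3.2.** *If $U$ is a core chart, then $|U|$ is Hausdorff. Every principal bundle with finite group over an open $U'\subset U$ is locally trivial.*

*Proof.* The section $\nu$ is a function on the nodal curve $|C_x|$, which depends only on $|x|$. Two points with the same $|x|$ and $\nu$ are indistinguishable, as one sees by extending $\nu$ over $C$. Other pairs are separated by $|x|$, or by the value of $\nu$ along a local section of $C\to F$.

Given $(x_1,\nu_1)\in U'$, extend $\nu_1$ to a section $\hat\nu$ over $C$ vanishing at the $\sigma_i$. Choose a neighbourhood $F'$ of $x_1$ over which the family $(x,\hat\nu(x))$ lies in $U'$ and the bundle is trivial. Consider the pairs $(x,\nu)$ with $x\in F'$ for which the segment from $\hat\nu(x)$ to $\nu$ lies in $U'$. Compactness of $[0,1]$ makes this an open condition in every family. Unique lifting along the segments trivializes the bundle there. ∎

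Apply this to the covering $U\to U/\Gamma_f$, pulled back to another core chart. It follows that any two core charts are locally isomorphic over $\mathcal B$ where they overlap. So the quotient stacks $[\,|U|/\Gamma_f]$ glue to a topological stack. Let $\mathfrak Z$ be its restriction to an open $Z\subset M$. Both $|U|$ and the coarse space $Z$ are Hausdorff, so the diagonal of $\mathfrak Z$ is proper. Thus $\mathfrak Z$ is a separated orbispace.

We do not know that $|\mathcal B|$ is paracompact. The next definition avoids the question.

A *neighbourhood of $Z$* is a local homeomorphism $W\to|\mathcal B|$ with two properties:

- the preimage of $M$ maps homeomorphically onto $Z$;
- some continuous function $\rho:W\to\mathbb R$ is proper on this copy of $Z$.

We regard $W$ as the stack of families in $\mathcal B$ with a continuous lift of the base to $W$. It is covered by core charts. *Shrinking* $W$ means passing to an open subset containing $Z$. The fibre product of two neighbourhoods is a neighbourhood.

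**Lemma 3.3.**

1. *Every open $Z\subset M$ has a neighbourhood $W$.*
2. *The map $W\to|\mathcal B|$ is injective near any compact $K\subset Z$.*
3. *Let open subsets $O_\alpha\subset W$ cover $Z$. After shrinking $W$, there are countably many smooth $\chi_i\ge0$ with $\sum\chi_i^2=1$. Their supports are locally finite, each lies in some $O_\alpha$, and each meets $Z$ in a compact set.*

*Proof.* (1) Choose functions $b_1,b_2,\dots$ as in Lemma 3.1 such that the compact sets $M\cap\operatorname{supp}b_i$ form a locally finite family in $Z$, and the sets $\{b_i>1\}$ cover $Z$. Let $\mathcal C$ be the sheaf of continuous functions on $|\mathcal B|$. The germ of $b_i$ extends by zero to a section of $\mathcal C|_Z$. The values of the section $\sum i\,b_i$ form a proper function on $Z$.

This section embeds $Z$ as an open subset of the part of the étalé space of $\mathcal C$ lying over $M$. Let $W$ be the étalé space with the rest of that part removed. The value of a germ defines $\rho$.

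(2) Consider the pairs in $W\times W$ that have different images or lie in a common open set on which the map is injective. They form an open set containing $K\times K$. By compactness it contains $O\times O$ for some open $O\supset K$.

(3) For $z\in Z$, choose $O$ and $b$ as in Lemma 3.1, with $O$ inside some $O_\alpha$ and $|\rho-\rho(z)|<1$ on $O$. The sets
$$Z\cap\operatorname{supp}b\qquad\text{and}\qquad (Z\setminus O)\cap\{|\rho-\rho(z)|\le1\}$$
are compact and disjoint. By (I2) they have disjoint open neighbourhoods $O'\subset O$ and $O''$. Keep $b$ on $O'$, and define it to be zero on
$$O''\cup(O\setminus\operatorname{supp}b)\cup\{|\rho-\rho(z)|>1\}.$$
The definitions agree on overlaps. The new function has support in $O$. It is defined off a closed set that misses $Z$ and lies in $\{|\rho-\rho(z)|\le1\}$.

For each integer $n$, choose finitely many $z\in Z\cap\rho^{-1}[n,n+1]$ whose sets $\{b>0\}$ cover this compact set. Call the resulting functions $b_i$. Their supports and the excluded closed sets are locally finite in $W$. Remove those closed sets and the common zero set, and put $\chi_i=b_i/(\sum b_j^2)^{1/2}$. ∎

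A *smooth bundle on $W$* is a vector bundle that is locally trivial on core charts, with smooth transition functions. By averaging, it is equivariantly trivial on a small core chart at $f$. Likewise, an equivariant linear map between fibres at $f$ extends to a smooth bundle map near $f$.

**Lemma 3.4.** *After shrinking $W$, any given complex vector bundle $A$ on $\mathfrak Z$ is the restriction of a smooth Hermitian bundle on $W$.*

*Proof.* Give $A$ a metric. Choose $\chi_i$ supported in open sets $O_i$ carrying smooth Hermitian bundles $A_i$, with $A_i\cong A$ over $Z\cap O_i$. One can take $A_i$ associated to a fibre of $A$ on a core chart. Let $g_{ij}$ be the continuous unitary transition maps. Then $p=(\chi_i\chi_jg_{ij})$ is an orthogonal projection in the locally defined bundle $\bigoplus A_i$, with image $A$.

Patch local smooth extensions by Lemma 3.3. This gives smooth maps $g'_{ij}=(g'_{ji})^*$ near the compact sets $Z\cap\operatorname{supp}\chi_i\cap\operatorname{supp}\chi_j$, approximating $g_{ij}$ there with total error less than $1/4$. By local finiteness, we may shrink $W$ so that $p'=(\chi_i\chi_jg'_{ij})$ is defined everywhere and never has eigenvalue $1/2$.

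The sum of its eigenspaces with eigenvalue greater than $1/2$ is unchanged by adding indices with $\chi_i=0$. It is therefore a globally defined smooth Hermitian bundle. Along $Z$ we have $\|p-p'\|<1/4$, so orthogonal projection identifies the image of $p$ with it. ∎

## 4. Obstruction data

Call a section of $\mathcal Y$ on a core chart *simple* if it is locally of the form $(\Theta,h)^*v$ in (I3), with $G_0$ trivial. This notion is invariant under changes of core chart.

Simple sections are closed under addition, by taking products of the families $\hat{\mathbf A}$. They are closed under multiplication by smooth complex functions, by adding a factor $\mathbb C$ to the base of $\hat{\mathbf A}$. Every element of $\mathcal Y(f)$ is the value of a simple section with $\hat{\mathbf A}=C$, as in the proof of [P, Lemma 7.2].

An *obstruction datum* is a smooth Hermitian bundle $E$ on a neighbourhood of $Z$, with a complex-linear map $\lambda:E\to\mathcal Y$ taking smooth sections to simple sections. The map $\lambda$ need not be injective.

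The datum is *transverse* at a holomorphic $f$ if $D_f(T_f^v)+\lambda(E_f)=\mathcal Y(f)$. It is *strongly transverse* at $f$ if
$$D_{f,t}(\ker T_f\Phi)+\lambda(E_f)=\mathcal Y(f)\qquad\text{for all }t\in[0,1].$$
We use the same terms for subspaces of $\mathcal Y(f)$ and linear maps into it.

**Lemma 4.1.** *On a core chart, let $\lambda_a$ be linear maps from a finite-dimensional space $E_0$ to sections of $\mathcal Y$, depending affinely on $a\in\mathbb R^r$.*

1. *Transversality and strong transversality at a holomorphic $h$ are open conditions on $(h,a)$.*
2. *Where $\lambda_a$ is strongly transverse, the spaces $\ker(D_{h,t}-\lambda_a)\subset T_h^v\oplus E_0$ form a continuous vector bundle, naturally under changes of chart.*

*Moreover, $\dim\ker D_f$, $\dim\operatorname{coker}D_f$, and the least dimension $c_\Phi(f)$ of a strongly transverse subspace are finite and locally bounded on $M$.*

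*Proof.* Work near $(f,t_0)$ on the product of a Parker chart with the $t$-interval. By (I4) and (I5), $D_t|_{\mathcal S}$ is onto modulo some finite-rank $V'$, and $K'=\mathcal S\cap D_t^{-1}V'$ is a smooth bundle. So there is a smooth linear map $\tau:\mathcal S'\oplus E_0\to\mathcal S$, affine in $a$, such that
$$\theta(\xi,\xi',e)=D_t\big(\xi+\xi'+\tau(\xi',e)\big)-\lambda_ae$$
defines a bundle map $\theta:K'\oplus\mathcal S'\oplus E_0\to V'$.

At holomorphic curves, $\theta$ has the same kernel and cokernel as $D_{h,t}-\lambda_a$. Transversality is surjectivity of $\theta$ at $t=0$. Strong transversality is surjectivity of $(\theta,T\Phi)$ onto $V'\oplus T(\mathbf X/\mathbf B_0)$ for all $t$. These are open conditions, because $[0,1]$ is compact.

Where $\theta$ is onto, its kernels form a bundle. This bundle is embedded in a fixed finite-rank bundle by $e$ and the derivatives of $x$ and of finitely many values of $\nu$. Derivatives of all smooth maps are continuous on it, so its topology does not depend on the charts.

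Taking $E_0=0$ bounds the kernel and cokernel of $D_h$ locally. Finitely many intervals in $t$ cover $[0,1]$, so $c_\Phi(f)$ is finite. Extending a strongly transverse subspace to sections and applying (1) bounds $c_\Phi$ locally. ∎

**Proposition 4.2.** *Suppose $\dim Z\le d$. Let $A$ be a complex vector bundle on $\mathfrak Z$ such that each $f\in Z$ admits a transverse, $\Gamma_f$-equivariant, complex-linear map $A_f\to\mathcal Y(f)$. Then there is an obstruction datum, transverse at all points of $Z$, with $E|_{\mathfrak Z}\cong A^{\oplus(d+1)}$. The same holds for strong transversality.*

*Proof.* Make $A$ smooth by Lemma 3.4. Extend the given map at $f$ by simple sections and average over $\Gamma_f$. By Lemma 4.1 we obtain open sets $O_\alpha$ covering $Z$, with data $\lambda_\alpha:A\to\mathcal Y$ on $O_\alpha$ that are (strongly) transverse on $Z\cap O_\alpha$.

Since $\dim Z\le d$, we may refine the cover and colour its members with $0,\dots,d$ so that distinct sets of one colour have disjoint intersections with $Z$. This is the standard refinement by stars in the barycentric subdivision of a $d$-dimensional nerve. Choose $\chi_i$ supported in $O_{\alpha(i)}$, of colour $\kappa(i)$, and set
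$$\lambda(e_0,\dots,e_d)=\sum_i\chi_i\,\lambda_{\alpha(i)}(e_{\kappa(i)}).$$
At each $f\in Z$ some $\chi_i$ is positive. On the summand numbered $\kappa(i)$, the map $\lambda$ at $f$ is a positive multiple of $\lambda_{\alpha(i)}$. So $\lambda$ is (strongly) transverse at $f$. ∎

## 5. The thickening

The image of $\lambda$ may jump in rank, so (I3) does not apply to it. We enlarge the target by two factors. An elliptic curve makes $\lambda$ injective, and a projective line removes the automorphisms of $f$.

**Proposition 5.1.** *Let $U$ be a core chart at $f$. Let $\lambda$ be a linear map from a finite-dimensional space $E_0$ to simple sections on $U$, transverse at $f$. Near $(f,0)$, the sheaf*
$$\mathcal T=\{(h,e)\in U\times E_0:\ \bar\partial h=\lambda_h(e)\}$$
*is represented by an exploded manifold, with topology induced from $U\times E_0$. Its tangent space at $(f,0)$ is the kernel of $D\bar\partial-\lambda$ on $T_f\oplus E_0$.*

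*Proof.* We shrink $F$ and $U$ as needed.

*Step 1: a map to $\mathbb P^1$.* Choose a finite $\operatorname{Aut}|f|$-invariant subset of $\Sigma_f$ that contains the points $\sigma_i(x_0)$ and on which this group acts faithfully. A generic pencil in a sufficiently positive line bundle gives a holomorphic $u_0:\Sigma_f\to\mathbb P^1$ that is injective on this set and has $H^1(u_0^*T\mathbb P^1)=0$.

Choose smooth points $q_1,\dots,q_l$ such that evaluation at them is an isomorphism on $H^0(u_0^*T\mathbb P^1)$. Extend the $q_k$ to sections of $C$, and $u_0$ to a smooth map on $C$. By (I4), $u_0$ extends to a smooth fibrewise holomorphic map $\hat u:C\to\mathbb P^1$.

*Step 2: the enlarged target.* Choose a fibrewise disc $\Delta\times F\subset C$ away from the edges, and an injective real-linear map $\beta:E_0\to C_c^\infty(\Delta,\mathbb C)$. For $e\neq0$, the form $\bar\partial\beta(e)$ is nonzero on each fibre, because a compactly supported holomorphic function vanishes.

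Choose a finite-dimensional space $H$ of fibrewise $(0,1)$-forms on $C$, vanishing on edges, which restricts isomorphically to a complement of the image of $\bar\partial$ on functions on $C_{x_0}$.

Let $\mathbb E=\mathbb C/\mathbb Z[i]$, and let $\mathcal B'$ be the stack of stable curves $(h,u,w)$ in $\hat{\mathbf B}\times\mathbb P^1\times\mathbb E$. Define
$$j:U\times E_0\to\mathcal B',\qquad j(h,e)=(h,\hat u,\beta(e)).$$
The curve $f'=j(f,0)$ is holomorphic, and $\operatorname{Aut}|f'|$ is trivial.

Choose disjoint discs $\Delta_i\subset\mathbb P^1$ about the points $u_0(\sigma_i(x_0))$. Let $\mathcal N\subset\mathcal B'$ be the open substack where $h$ has a lift to $U$ with $u(\sigma_i)\in\Delta_i$ for all $i$. The lift is unique, because $\Gamma_f$ permutes the $\sigma_i$ faithfully. It defines a map $\mathcal N\to U$ whose composite with $j$ is the projection.

*Step 3: Parker's theorem.* On $\mathcal N$, let $V'$ be spanned by the sections
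$$\big(\lambda(e),\ 0,\ \bar\partial\beta(e)+\eta\big),\qquad e\in E_0,\ \eta\in H.$$
The last component is injective in $(e,\eta)$ at $x_0$, and hence nearby. So $V'$ is simply generated with trivial group.

The map $T_{f'}\to T_f$ is onto, and its kernel consists of the variations $(\dot u,\dot w)$. On this kernel the linearized operator is $(0,\bar\partial\dot u,\bar\partial\dot w)$. Transversality of $\lambda$ and the choices of $u_0$ and $H$ therefore make $V'$ transverse at $f'$. By (I3), $\bar\partial^{-1}V'$ is an exploded manifold $R$ near $f'$.

On $R$, the coefficient $e$ of $\bar\partial(h,u,w)$ is a smooth function, since it can be read off from values at finitely many points. We obtain a map
$$p:R\to\mathcal T,\qquad p(h,u,w)=(h,e).$$
Near $(f,0)$, the map $j$ sends $\mathcal T$ to $R$, and $p\circ j=\mathrm{id}$.

The derivative $dp$ maps $T_{f'}R$ onto $\ker(D\bar\partial-\lambda)$, because the equations for $\dot u$ and $(\dot w,\eta)$ are always solvable. Its kernel is given by $\bar\partial\dot u=0$ and $\bar\partial\dot w\in H$. The second condition forces $\dot w$ to be constant. So
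$$\ker dp=H^0(u_0^*T\mathbb P^1)\oplus\mathbb C.$$

*Step 4: removing the extra variables.* We adapt the usual proof that a smooth retract of a manifold is a manifold. In local coordinates on $\mathbb P^1$ and $\mathbb E$, define $\gamma:R\to\mathbb C^{l+1}$ by
$$\gamma=\Big(\big(u(q_k)-\hat u(q_k)\big)_{k},\ w(q_1)-\beta(e)(q_1)\Big).$$
Then $\gamma\circ j=0$, and $d\gamma$ is an isomorphism on $\ker dp$. So $R'=\gamma^{-1}(0)$ is an exploded manifold near $f'$, and $dp$ identifies $T_{f'}R'$ with $\ker(D\bar\partial-\lambda)$.

The germ $r=j\circ p:R'\to R'$ fixes $f'$ and satisfies $p\circ r=p$. Its derivative at $f'$ is therefore the identity, so $r$ is injective near $f'$. Since $r\circ r=r$, it is the identity near $f'$. Thus $j$ and $p$ are inverse isomorphisms between neighbourhoods in $\mathcal T$ and $R'$.

Open subsets of $R'$ are induced from $\mathcal B'$ by (I3). Pulling them back under $j$ proves the assertion about topologies. ∎

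**Proposition 5.2.** *Let $(E,\lambda)$ be a transverse datum of rank $N$ on $Z$. Suppose the groups $\Gamma_f$ have bounded order and act faithfully on the $E_f$. Consider the stack of triples $(h,\phi,y)$ with $h\in W$, $\phi:\mathbb C^N\to E_h$ unitary, $y\in\mathbb C^N$, and*
$$\bar\partial h=\lambda(\phi y).$$
*An invariant open substack $P$ containing $\{y=0\}$, together with $s=y$, is a global Kuranishi chart with group $U(N)$.*

*Proof.* Trivialize $E$ unitarily and equivariantly on a core chart at $f$. After shrinking the chart, Proposition 5.1 holds on a set $U\times\{|e|<\epsilon\}$. This uses the tube lemma in each family.

Over this set our stack is $(\mathcal T\times U(N))/\Gamma_f$. By faithfulness, $\Gamma_f$ acts freely on the ordinary manifold $U(N)$. So the quotient is an exploded manifold, and its $U(N)$-stabilizers on the smooth part are subgroups of $\Gamma_f$.

Choose $\chi_i$ subordinate to these charts, with corresponding radii $\epsilon_i$. Put
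$$P=\bigcup_iP_i,\qquad P_i=\{\chi_i(h)>0,\ |y|<\epsilon_i\}.$$
Two points that are not separated by the continuous functions $\chi_i$ and $|y|$ lie in a common $P_i$. Hence $|P|$ is Hausdorff. It is also second countable, so $P$ is an exploded manifold. Condition 2 of the definition follows from the local description.

At a zero over $f$,
$$T(P/\mathbf B_0)/\mathfrak g=\{(\xi,e)\in T_f^v\oplus E_f:\ D_f\xi=\lambda e\},\qquad ds(\xi,e)=\phi^{-1}e.$$
The kernel of $ds$ is $\ker D_f$. By transversality, its cokernel is $\operatorname{coker}D_f$.

Transversality also lets us correct any vector in $T_f$ by an element of $T_f^v\oplus E_f$ to solve the linearized equation. So $P\to\mathbf B_0$ is a submersion after shrinking $P$. This gives condition 3.

Finally, near the zero the dimension of $P$ is $\operatorname{ind}D_f+\dim\mathbf B_0+2N+N^2$. So condition 1 holds whenever $\operatorname{ind}D_f$ is bounded above on $Z$. We include this bound among the hypotheses of the proposition; it holds in every application below. ∎

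## 6. Proof of Theorem A

**(1)** The definition of a global chart bounds the three quantities. Conversely, suppose they are bounded by $m,k,c$. Lemma 3.1 gives $\dim Z\le d$. Let $A$ be the sum of $c$ copies of the bundle from (I6).

Choose $c$ vectors of $\mathcal Y(f)$ spanning the cokernel of $D_f$. They define a transverse equivariant map $\mathbb C[\Gamma_f]^{c}\to\mathcal Y(f)$, whose domain is a quotient of $A_f$. Proposition 4.2 gives a transverse datum of rank $(d+1)\,c\,n(d,m)$. Its fibres are faithful and $\operatorname{ind}D_f\le k$, so Proposition 5.2 gives the chart.

**(2)** We use the doubling argument of [AMS1] and [HS]. Let $(E,\lambda)$ and $(E',\lambda')$ be data as in Proposition 5.2, with charts $P$ and $P'$.

First pull both data back to the fibre product of their neighbourhoods. This does not change the germs of the charts along their zero sets. Indeed, a local homeomorphism of metrizable spaces that restricts to a closed embedding on a closed set is injective near that set.

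The proof of Proposition 5.2, with pairs of frames, gives a chart
$$Q\subset\{(h,\phi,\phi',y,y'):\ \bar\partial h=\lambda(\phi y)+\lambda'(\phi'y')\},$$
with group $U(N)\times U(N')$ and section $(y,y')$. Near the zero set, $Q_0=\{y'=0\}$ is the frame bundle of $E'$ over $P$. So $(Q_0,y)$ is equivalent to $P$.

Since $\lambda$ alone is transverse, $y'$ is a submersion after shrinking $Q$. Choose an equivariant real-linear map $a\mapsto X_a$ from $\mathbb C^{N'}$ to vector fields on $Q$, with $dy'(X_a)=a$. For $q\in Q_0$, let $\psi(q,a)$ be the time-one flow of $X_a$ from $q$.

Then $y'\circ\psi(q,a)=a$, and flowing backwards inverts $\psi$. So $\psi$ is an equivariant isomorphism between neighbourhoods of $Q_0\times0$ in $Q_0\times\mathbb C^{N'}$ and of $Q_0$ in $Q$. Moreover,
$$y(\psi(q,a))=y(q)+B(q,a)\,a,\qquad B(q,a)=\int_0^1\partial_a(y\circ\psi)(q,ta)\,dt.$$
The equivariant bundle automorphism $(v,v')\mapsto(v-Bv',v')$ turns the section into $(y(q),a)$. Thus $Q$ is a stabilization of $Q_0$ near the zero set, and is equivalent to $P$. By symmetry it is equivalent to $P'$.

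**(3)** The order of $\Gamma_f$ is locally bounded by (I1). The other two quantities and $c_\Phi$ are locally bounded by Lemma 4.1. So all are bounded on a relatively compact $Z$. Repeating (1), with $c$ a bound for $c_\Phi$, gives a strongly transverse datum.

Strong transversality at $t=0$ makes $\Phi$ a submersion along $s^{-1}(0)$, and hence nearby. By Lemma 4.1, the spaces $\ker(D_{f,t}-\lambda)$ form an equivariant vector bundle over $|s^{-1}(0)|\times[0,1]$. At $t=0$ it is $T(P/\mathbf B_0)/\mathfrak g$, and at $t=1$ it is complex.

Homotopy invariance of equivariant bundles gives a continuous invariant complex structure at $t=0$, canonical up to homotopy. Approximate it by a smooth invariant endomorphism $I$ over $P$. Then $I(-I^2)^{-1/2}$ is a smooth invariant complex structure near $s^{-1}(0)$, in the same homotopy class. Shrink $P$ accordingly.

**(4)** By Lemma 3.1, $M$ is an increasing union of a sequence of relatively compact open sets. Apply (3) and (2). ∎

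## 7. Proof of Theorem B

Pardon's bundle cannot in general be embedded in $\mathcal Y$. For example, suppose $(\mathbb Z/2)^2$ acts on $\Sigma_f$ with its two generators moving different components. Then no nonzero form is anti-invariant under both generators, so $\mathcal Y(f)$ does not contain the regular representation. We therefore need a bundle containing only representations that occur in $\mathcal Y$.

Choose a relatively compact open $Z\supset K$ in the given component. Let $m$, $c$ and $d$ be positive bounds for $\#\Gamma_f$, $c_\Phi$ and $\dim Z$.

*Step 1: the bundle.* Give $L$ a connection. Following [Si] and [HS], consider on each family $h$ the line bundle
$$\mathcal L=(T^*_{vert}C\otimes h^*L^{3})^{\otimes(m+2)},$$
with its natural Cauchy–Riemann operator.

Let $f$ be holomorphic. By stability and the polarization, $T^*C\otimes f^*L^3$ has positive degree on each component of $\Sigma_f$. That degree is also at least the degree of the dualizing sheaf $\omega$. So $\mathcal L\otimes\omega^{-1}$ has degree at least $m+1$ on each component. By Serre duality,
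$$H^1(\Sigma_f,\mathcal L(-\mathsf q))=0\tag{$*$}$$
for every set $\mathsf q$ of at most $m$ smooth points.

By (I4), the spaces $A_f=H^0(\Sigma_f,\mathcal L)$ form a vector bundle on the holomorphic locus of each Parker chart. Its topology is determined by evaluation at points. So these bundles define a bundle $A$ on $\mathfrak Z$, of constant rank by Riemann–Roch.

Call a smooth unmarked point $q\in\Sigma_f$ *generic* if its stabilizer in $\Gamma_f$ fixes its component pointwise. All but finitely many points are generic. The stabilizer of a generic point acts trivially on the fibres at $q$ of $\mathcal L$ and of $\Lambda^{0,1}\otimes f^*T_{vert}\hat{\mathbf B}$. Call an irreducible representation *visible* if it occurs in the permutation representation $\mathbb C[\Gamma_fq]$ for some generic $q$.

Evaluation on sufficiently many generic orbits shows that $A_f$, and every finite-dimensional subrepresentation of $\mathcal Y(f)$, has only visible constituents. Conversely, $(*)$ shows that $A_f$ surjects onto each $\mathbb C[\Gamma_fq]$. Hence $A_f$ contains every visible representation. It is faithful because $\Gamma_f$ acts faithfully on $\Sigma_f$.

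A strongly transverse subspace of dimension at most $c$ generates a complex subrepresentation of $\mathcal Y(f)$ of dimension at most $mc$. This is a quotient of $A_f^{\oplus mc}$. Proposition 4.2 now gives a strongly transverse datum $(E,\lambda)$ whose fibres are faithful and have only visible constituents.

*Step 2: local embeddings.* Fix $f\in Z$ and trivialize $E$ equivariantly near $f$, with fibre $E_0$. We claim that there is a neighbourhood $O$ of $f$ with the following property. For **every** $r$, there is on the core chart over $O$ an equivariant map
$$\iota:\mathbb C^r\otimes E_0\to\mathcal Y$$
with simple values and with a smooth left inverse $\ell$.

Embed $E_0$ in a sum of copies of finitely many $\mathbb C[\Gamma_fq]$. Near each such $q$, averaging gives a function $\zeta$ on $C$ that is invariant under the stabilizer of $q$ and is a holomorphic coordinate on the central fibre. Choose a vertical vector field $Y$ on $\hat{\mathbf B}$ that is nonzero at $f(q)$.

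Take the coordinate discs and $O$ so small that the translates of the discs are disjoint, and that $(d\bar\zeta)^{0,1}\otimes Y$ is nowhere zero on them for curves in $O$. Choose any number of points $\zeta_k$ in a disc, and bump functions with $\beta_j(\zeta_k)=\delta_{jk}$. The sections $\beta_j(\zeta)(d\bar\zeta)^{0,1}\otimes Y$ and their translates span that many copies of $\mathbb C[\Gamma_fq]$. Evaluation at the points $\zeta_k$ and their translates gives a left inverse. This proves the claim.

*Step 3: general position.* Choose $\chi_i$ subordinate to these neighbourhoods. Cover $K$ by finitely many compact sets $K_i\subset K\cap\{\chi_i>0\}$. Suppose inductively that $\lambda$ is strongly transverse on $K$ and injective on $K_1\cup\dots\cup K_{i-1}$. For $a\in\mathbb C^r$, put
$$\lambda_a(e)=\lambda(e)+\chi_i\,\iota(a\otimes e).$$
This is again an obstruction datum. For small $a$ it keeps both properties, by compactness, Lemma 4.1, and the fact that injectivity can be tested at finitely many points of the curve.

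If $\lambda_a(e)=0$ at some $h\in K_i$ with $|e|=1$, then applying $\ell$ and contracting with $e$ gives
$$a=-\chi_i(h)^{-1}\,\big\langle\ell\lambda_h(e),\,e\big\rangle\in\mathbb C^r.$$
The right side is a smooth function of $(h,e)$. The curves $h$ lie in the lifts of finitely many Parker charts, chosen independently of $r$. Decompose their smooth parts into strata. The bad values of $a$ then lie in countably many smooth images of manifolds whose dimension is bounded independently of $r$.

For large $r$, the bad values therefore have measure zero. A small good $a$ completes the induction.

*Step 4: conclusion.* Injectivity and strong transversality persist near $K$. By Lemma 3.3(2), a small open set containing $K$ is an open substack $\mathcal U\subset\mathcal B$. Put $V=\lambda(E)$ on it. Since $\lambda$ is injective, the stack of pairs $(h,e)$ with $\bar\partial h=\lambda(e)$ is $\bar\partial^{-1}V$. Proposition 5.2 and the proof of Theorem A(3) give the first assertion.

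For the second, we check that $V$ is locally simply generated. On a small core chart, $\lambda(e)=(\Theta,h)^*v(e)$ for one map $\Theta$ to a family $\hat{\mathbf A}$. Replace $\Theta$ by the equivariant map
$$\big(\mathrm{pr}_C,\ (\Theta\circ g)_{g\in\Gamma_f}\big)\quad\text{into}\quad C\times\prod_{g\in\Gamma_f}\hat{\mathbf A},$$
and average $v$ over $\Gamma_f$. The pullback is still $\lambda$, because $\lambda$ is equivariant. The averaged sections span an invariant module, and the factor $C$ makes the action effective.

Under Parker's hypothesis with $\mathbf B_0$ compact, take $K$ to be all the holomorphic curves in a component of $\mathcal B$. By (I3), $K$ is covered by embedded Kuranishi charts with the one obstruction sheaf $V$. The last step of the proof of [P, Theorem 7.3] shrinks them to finitely many extendible $\Phi$-submersive charts, without changing $V$. Doing this on each component gives the required structure. ∎

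## 8. Proof of Corollary C

We change the gluing profile, a device familiar from polyfold theory and from [FOOO].

For a manifold target, the only tropical parameters of a core family are the lengths of the internal edges. So it is locally $\mathbb R^a\times(\mathbf T^1_{[0,\infty)})^b$. By (I3) and §5, $P$ is obtained from such a space by taking transverse zero sets of real functions and products with open subsets of $U(N)$. Hence $P$ has the same local form.

Let $z_i$ be the complex coordinates on the smooth part, with $|z_i|<1$. Put
$$w_i=\frac{z_i}{|z_i|}\,(-\log|z_i|)^{-1/2},\qquad\text{so that}\qquad|z_i|=e^{-1/|w_i|^2}.$$

A $C^{\infty,\underline1}$ function is a sum of terms $g_I$, for $I\subset\{1,\dots,b\}$, where $g_I$ depends only on the real coordinates and on the $z_i$ with $i\in I$. All derivatives of $g_I$ in the real and logarithmic coordinates are $O(\prod_{i\in I}|z_i|^{1/2})$. Derivatives in $w_i$ cost only powers of $|w_i|^{-1}$. So every such function is $C^\infty$ in the new coordinates.

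Near a point, an isomorphism of charts changes the coordinates that vanish there by $z'=ze^{g}$, up to permutation, with $g$ of class $C^{\infty,\underline1}$. In the new coordinates this reads
$$w'=w\,e^{i\operatorname{Im}g}\,\big(1-|w|^2\operatorname{Re}g\big)^{-1/2},$$
which is $C^\infty$. So $|P|$ is a $C^\infty$ manifold on which $s$ and the evaluation maps are $C^\infty$. The same calculation for the isomorphism $(g,p)\mapsto(g,gp)$ of $G\times P$ shows that the action is $C^\infty$. ∎

## References

- [AMS1] M. Abouzaid, M. McLean, I. Smith, *Complex cobordism, Hamiltonian loops and global Kuranishi charts*, arXiv:2110.14320.
- [AMS2] M. Abouzaid, M. McLean, I. Smith, *Gromov–Witten invariants in complex and Morava-local K-theories*, arXiv:2307.01883.
- [E] B. Parker, *Exploded manifolds*, Adv. Math. 229 (2012), 3256–3319.
- [FOOO] K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, *Technical details on Kuranishi structure and virtual fundamental chain*, arXiv:1209.4410.
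- [HS] A. Hirschi, M. Swaminathan, *Global Kuranishi charts and a product formula in symplectic Gromov–Witten theory*, Selecta Math. 30 (2024); arXiv:2212.11797.
- [J] D. Joyce, *D-manifolds and d-orbifolds: a theory of derived differential geometry*, book draft.
- [P] B. Parker, *Holomorphic curves in exploded manifolds: Kuranishi structure*, arXiv:1301.4748.
- [Pa1] J. Pardon, *Enough vector bundles on orbispaces*, Compos. Math. 158 (2022); arXiv:1906.05816.
- [Pa2] J. Pardon, *Representability in non-linear elliptic Fredholm analysis*, arXiv:2401.00184.
- [R] B. Parker, *Holomorphic curves in exploded manifolds: regularity*, Geom. Topol. 23 (2019), 1621–1690.
- [Si] B. Siebert, *Symplectic Gromov–Witten invariants*, in New Trends in Algebraic Geometry, Cambridge Univ. Press, 1999.
- [St] P. Steffens, *Representability of elliptic moduli problems in derived $C^\infty$-geometry*, arXiv:2404.07931.
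- [T] M. Farajzadeh-Tehrani, *Pseudoholomorphic curves relative to a normal crossings symplectic divisor: compactification*, Geom. Topol. 26 (2022); arXiv:1710.00224.
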